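# Separation of Drell–Yan and semileptonic dielectrons with lepton momenta alone

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider the $e^+e^-$ continuum in hadronic collisions, where Drell–Yan pairs compete with pairs from semileptonic decays of charm and bottom mesons. We show that the two sources can be separated without a model of heavy quark production and without vertex information. If each pair is weighted by $1/p_t^2$ of one lepton, the semileptonic correlation becomes exactly flat in azimuth and rapidity, while the Drell–Yan peak survives. This holds for arbitrary parton distributions, fragmentation functions and decay functions. A sharp bound is derived for the effect of a transverse momentum threshold.

We also treat the invariant mass. For a known decay function, the semileptonic mass spectrum follows from the energy sharing of collinear pairs through an explicit unitary transformation. Virtual photons can be removed exactly from this input. Finally, we prove that the decomposition of the fully differential distribution into semileptonic and prompt parts is unique in any angular acceptance, even for unknown decay functions.

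## 1. Introduction

The dielectron continuum in $pp$ collisions has been measured by the PHENIX [1,2] and ALICE [3] collaborations. Between the $\phi$ and $J/\psi$ resonances it is dominated by semileptonic decays of heavy hadron pairs. Drell–Yan pairs and, in nuclear collisions, thermal pairs must be extracted from beneath this contribution.

Szczurek [4], summarizing Refs. [5,6], presented calculations of the semileptonic and Drell–Yan components in $k_t$-factorization. The PHENIX mass spectrum was described, with sizeable dependence on the unintegrated gluon distribution, the scales and the quark masses. The two components were found to have similar distributions both in azimuthal angle and in pair transverse momentum.

Later analyses use generator templates [2,7], and the model dependence remains large. The same PHENIX data give charm cross sections of 356, 708 and 267 $\mu$b when extrapolated with PYTHIA, MC@NLO and POWHEG [2]. Dahms and Vogt [8] have recently calculated the lepton correlations at next-to-leading order and stressed the need to separate them from thermal pairs.

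Several methods reduce the reliance on such calculations. Kinematical cuts suppress the semileptonic part [9]. Like-sign pairs measure bottom, but not charm [10]. Electron–muon pairs are free of virtual photons, but need a second lepton species [7]. Displaced vertices are used through template fits [3] or tagging, and a recent tagger improves the signal-to-background ratio by a factor of about four [11].

Here we obtain exact statements that involve only the two electron momenta. They hold for every production model, and hence to all orders in QCD.

The closest earlier idea is due to Kawabata, Shimizu, Sumino and Yokoya [12]. They constructed lepton energy weights, among them $1/E^2$, whose averages over the full solid angle do not depend on the parent velocity, and used them to measure masses. We use a version valid in each direction separately, which angular cuts do not spoil. Our mass formula is related to the reflection symmetry of decay energy spectra [12,13]. Mathematically, isotropic decay is a smeared horospherical Radon transform on velocity space, and the identities below are related to its classical consistency conditions [14]. To our knowledge the resulting separation of dilepton sources, its threshold bound, the collinear mass formula and the uniqueness theorem are new.

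## 2. Formalism

We neglect the electron mass. Lepton 2 is called the trigger and lepton 1 the partner. We write $Q=p_1+p_2$, $M^2=Q^2$ and

$$
S(p_1,p_2)=\frac{d\sigma}{dy_1\,d^2p_{1t}\,dy_2\,d^2p_{2t}}=H(p_1,p_2)+V(p_1,p_2),
\tag{1}
$$

where $H$ is the semileptonic part and $V$ the prompt part.

A spinless or unpolarized hadron of species $j$ emits leptons isotropically in its rest frame. Let $f_j(E)$ be their energy spectrum, including the branching fraction, and define

$$
g_j(E)=\frac{f_j(E)}{4\pi E},\qquad G_j(E)=\int_E^\infty\frac{dE'}{E'}\,g_j(E').
\tag{2}
$$

A parent of four-velocity $u$ gives the invariant lepton density $g_j(u\cdot p)$. The chain of production, fragmentation and decay used in Refs. [4–6] therefore leads to

$$
H(p_1,p_2)=\sum_{j,l}\int d\sigma_{jl}(u_1,u_2)\,g_j(u_1\cdot p_1)\,g_l(u_2\cdot p_2),
\tag{3}
$$

where $d\sigma_{jl}$ is the meson pair cross section. Mostly we need only the weaker form

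$$
H(p_1,p_2)=\sum_j\int\nu_j(du|p_2)\,g_j(u\cdot p_1),\qquad N_j(p_2)=\int\nu_j(du|p_2).
\tag{4}
$$

The sum is finite. The finite measures $\nu_j$ contain all the production dynamics and are left arbitrary. They may be signed, which allows for like-sign subtraction. We assume:

* **(A)** Each $g_j$ is continuous, is $O(E)$ at small $E$, and vanishes above an endpoint $E_m$.
* **(B)** The collision energy is finite. Thus $u^0\le\Gamma$, and $\nu_j=0$ for $E_2>\Lambda$, with some constants $\Gamma$ and $\Lambda$.

Where indicated we also assume:

* **(C)** Each $g_j$ equals a convergent power series near $E=0$.

As an example we use the free charm quark shape with branching fraction $b$,

$$
f(E)=\frac{12\,b\,E^2(E_m-E)}{E_m^4},\qquad G(E)=\frac{3\,b\,(E_m-E)^2}{2\pi E_m^4},\qquad 0\le E\le E_m .
\tag{5}
$$

Eq. (4) covers inclusive and diffractive production, $D^*$ and $B^*$ feed-down, $B$ mixing and in-medium energy loss. It also covers partners from $b\to c\to e$ cascades. It does not cover polarized baryons, or pairs in which the partner is the primary lepton of a $B$ decay and the trigger descends from the same $B$. Neither is present in Eq. (3). In data these two contributions must be subtracted separately, as must the calculable $\gamma\gamma\to e^+e^-$ pairs.

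At fixed $Q$, a pair is specified by its decay direction $(\theta^*,\phi^*)$ in the pair rest frame, with $\theta^*$ measured from $\vec Q$. The phase space element is $\frac12d^4Q\,d\Omega^*$. For a single virtual photon, $V$ is a polynomial of degree at most two on this sphere. This applies to Drell–Yan pairs at any order in QCD, and also to thermal pairs, vector mesons and Dalitz decays. More generally, we call $V$ *prompt* if it is real analytic on the accepted part of each such sphere.

## 3. Results

### 3.1 Azimuthal correlations

Let $p_0$ be the transverse momentum threshold for the partner, and define

$$
C(y_1,\phi_1;p_2)=\int_{p_0}^\infty\frac{dp_{1t}}{p_{1t}}\,S(p_1,p_2)=C_H+C_V .
\tag{6}
$$

This is the usual angular correlation with every pair weighted by $1/p_{1t}^2$. No cut on $M$ is applied. Cuts on the trigger are arbitrary.

**Theorem 1.** *For $p_0=0$ the semileptonic correlation is independent of $y_1$ and $\phi_1$:*

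$$
C_H=P(p_2)\equiv\sum_jN_j(p_2)\,G_j(0)=\frac1{4\pi}\sum_jN_j(p_2)\int\frac{dE}{E^2}\,f_j(E).
\tag{7}
$$

*Up to a factor, $1/p_{1t}^2$ is the only continuous weight $w(p_{1t})$ that removes the azimuthal dependence for all parents and all decay functions.*

*Proof.* Write $p_1=p_{1t}k$ with $k=(\cosh y_1,\cos\phi_1,\sin\phi_1,\sinh y_1)$. Since $u\cdot k>0$, we may substitute $E=p_{1t}\,u\cdot k$ in Eq. (6). This gives

$$
C_H=\sum_j\int\nu_j(du|p_2)\,G_j(p_0\,u\cdot k),
\tag{8}
$$

which is Eq. (7) for $p_0=0$.

With a general weight, one parent contributes

$$
\int\frac{dE}{E}\,g(E)\,(E/\kappa)^2\,w(E/\kappa),\qquad \kappa=u\cdot k .
$$

For a parent of rapidity $y_1$ and transverse rapidity $\rho$, the variable $\kappa$ covers $[e^{-\rho},e^{\rho}]$ as $\phi_1$ varies. The integral must therefore be constant for all $\kappa>0$. Concentrating $g$ near one energy shows that $p^2w(p)$ is constant. ∎

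The physical reason is that aberration increases the number of leptons along the parent direction by the square of the Doppler factor, and the weight removes the same factor. The difference of $C$ between any two accepted directions is thus purely prompt. Charm and bottom cancel simultaneously, and no extrapolation in angle is needed.

A real measurement has $p_0>0$. A threshold is also useful in itself, because it removes very asymmetric low-mass prompt pairs, which would have large weights. To control its effect, define

$$
c_n=\frac1{2\pi}\int_0^{2\pi}d\phi_1\,e^{-in\phi_1}\,C_H .
$$

Let $u_t$ denote the transverse momentum of the parent divided by its mass.

**Theorem 2.** *Let $G_j,\dots,G_j^{(r-1)}$ be absolutely continuous, and let $G_j^{(r)}$ have total variation $v_{j,r}$ on $(0,\infty)$. Then for every $y_1$ and every $n>r$,*

$$
|c_n|\le\frac{p_0^{\,r}}{\pi D_{n,r}}\sum_jv_{j,r}\int|\nu_j|(du|p_2)\,u_t^{\,r},
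\qquad D_{n,r}=(n-r)(n-r+2)\cdots(n+r).
\tag{9}
$$

*Proof.* We use an estimate known for Chebyshev coefficients [15] and include its short derivation. For a function $h$ on $[-1,1]$ put

$$
I_n[h]=\int_0^\pi h(\cos t)\cos nt\,dt .
$$

Integration by parts gives $|I_n[h]|\le{\rm Var}(h)/n$. If $h$ is absolutely continuous, it also gives

$$
I_n[h]=\frac{I_{n-1}[h']-I_{n+1}[h']}{2n}.
$$

Since $1/D_{n\mp1,r-1}=(n\pm r)/D_{n,r}$, induction on $r$ yields

$$
|I_n[h]|\le{\rm Var}(h^{(r)})/D_{n,r}.
$$

In Eq. (8) we have $u\cdot k=u_\parallel-u_t\cos(\phi_1-\psi)$, where $\psi$ is the parent azimuth and $u_\parallel=u^0\cosh y_1-u^3\sinh y_1$. One parent therefore contributes $e^{-in\psi}I_n[h]/\pi$ to $c_n$, with

$$
h(s)=G_j(p_0u_\parallel-p_0u_ts).
$$

For this function ${\rm Var}(h^{(r)})\le(p_0u_t)^rv_{j,r}$. Integrating over the parents gives Eq. (9). ∎

The poorly known rapidity and azimuthal correlations of the mesons do not appear in the bound. It contains only one moment of their transverse momentum in the triggered sample.

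For the spectrum (5) we have $v_2=2G(0)/E_m^2$. For positive $\nu$ this gives

$$
\frac{|c_n|}{P}\le\frac2\pi\left(\frac{p_0}{E_m}\right)^2\frac{\langle u_t^2\rangle}{n(n^2-4)},\qquad n\ge3 .
\tag{10}
$$

The constant cannot be improved. A parent with $p_0u_\parallel=E_m$ has $h\propto s^2\Theta(s)$, where $\Theta$ is the step function. For odd $n$ one finds $|I_n[s^2\Theta(s)]|=2/[n(n^2-4)]$, so Eq. (10) is then an equality.

As an illustration take the PHENIX threshold $p_0=0.2$ GeV and $E_m=0.9$ GeV. For $n=3,4,5$ the bound equals $\langle u_t^2\rangle$ times $2.1\times10^{-3}$, $6.6\times10^{-4}$ and $3.0\times10^{-4}$. Since

$$
\sum_{n\ge3}\frac1{n(n^2-4)}=\frac{11}{96},
$$

$C_H$ differs from a trigonometric polynomial of degree two by less than $0.0073\,\langle u_t^2\rangle P$ at every angle. For comparison, the unweighted correlation without threshold is proportional to $(u\cdot k)^{-2}$. For a parent with $u_t=1$ at rapidity $y_1$, its third harmonic is $0.22$ of the mean.

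The smoothness required in Theorem 2 can always be arranged under assumption (C). Average Eq. (6) over thresholds $tp_0$ with a smooth normalized function $W(t)$ supported in $[1,2]$. This replaces $G_j(E)$ by $\int dt\,W(t)G_j(tE)$, which is analytic at $E=0$, smooth for $E>0$ and of bounded support. Eq. (9) then holds for every $r<n$, so that $c_n=O(p_0^{\,n-1})$.

Lowering the threshold has a statistical cost. The variance of the weighted semileptonic count is proportional to $\int_{p_0}^\infty dp_{1t}\,p_{1t}^{-3}H$, which is $O(1/p_0)$ by (A) and (B).

### 3.2 Transverse momentum of the pair

We next check that the weight preserves the Drell–Yan signal. Regard transverse vectors as complex numbers, and let $\zeta$ be the ratio of $\vec p_{t,sum}=\vec p_{1t}+\vec p_{2t}$ to $\vec p_{2t}$. Multiplying Eq. (6) by $p_{2t}^2$ and taking the $n$-th harmonic about $\Delta\phi=\pi$ assigns to each pair the weight

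$$
w_n=\frac{p_{2t}^2}{p_{1t}^2}\cos n(\Delta\phi-\pi)=\frac{\cos[n\arg(1-\zeta)]}{|1-\zeta|^2}.
\tag{11}
$$

For $|\zeta|\le\frac12$ we have $\big||1-\zeta|^{-2}-1\big|\le6|\zeta|$ and $|\ln(1-\zeta)+\zeta|\le|\zeta|^2$. Hence

$$
\left|w_n-\cos\frac{n\,q_\perp}{p_{2t}}\right|\le6|\zeta|+n|\zeta|^2,
\tag{12}
$$

where $q_\perp$ is the component of $\vec p_{t,sum}$ normal to the trigger.

Pairs in the Drell–Yan peak, where $|\zeta|\ll1$, thus contribute the Fourier transform of their $q_\perp$ distribution at the point $n/p_{2t}$. Outside the peak one uses the exact weight (11) in the Drell–Yan calculation. Semileptonic pairs contribute zero for $p_0=0$, and otherwise at most the amount allowed by Eq. (9).

The pair mass is

$$
M^2=2p_{2t}^2\,|1-\zeta|\,(\cosh\Delta y-\cos\Delta\phi).
$$

Binning in $p_{2t}$, $y_1$ and $y_2$ therefore resolves the mass of the peak pairs up to relative corrections $O(|\zeta|)$.

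Low-mass sources can be avoided by using only the away side, $\cos\Delta\phi<0$, where $M^2>2p_0p_{2t}$. There one takes angular weights orthogonal to the trigonometric polynomials of degree $r$. Only the harmonics bounded in Eq. (9) then contribute to the semileptonic remainder.

### 3.3 Invariant mass spectra

Now consider one known decay function $f$. For a fixed trigger define

$$
\Sigma(M^2)=\int\frac{d^3p_1}{E_1}\,H(p_1,p_2)\,\delta(M^2-2p_1\cdot p_2),\qquad K(x)=H(xp_2,p_2).
\tag{13}
$$

Here $\Sigma$ is the mass spectrum with the partner anywhere in phase space. The function $K$ is the density of pairs with zero opening angle and energy ratio $x$. Such pairs lie in the angular acceptance whenever the trigger does. We use the notation

$$
\tilde F(\tau)=\int_0^\infty\frac{dx}{x}\,x^{i\tau}F(x),\qquad\|F\|^2=\int_0^\infty\frac{dx}{x}\,|F(x)|^2 .
$$

**Theorem 3.** *Let $A(M^2)=-4M^2\,d\Sigma/dM^2$ and $B(x)=4\pi xK(x)$. For every production mechanism,*

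$$
\tilde A(\tau)=4^{i\tau}\,\frac{\tilde f(\tau)}{\tilde f(-\tau)}\,\tilde B(-\tau).
\tag{14}
$$

*The map $U_f:B\mapsto A$ defined by this formula is unitary. For the spectrum (5) the result is*

$$
\Sigma(M^2)=\pi\int_0^{x_0}dx\left[1-10\,\frac{x^2}{x_0^2}+10\,\frac{x^3}{x_0^3}\right]K(x),\qquad x_0=\frac{4E_m^2}{M^2}.
\tag{15}
$$

*Proof.* Put $a=u\cdot p_2$, and let $\mu(da)$ be the distribution of $a$ under the measure $\nu(du|p_2)/a$. In the parent frame $M^2=2Ea(1-\cos\vartheta)$, which is uniform on $[0,4aE]$ by isotropy. Therefore

$$
\Sigma(M^2)=\frac14\int\mu(da)\int_{M^2/4a}^\infty\frac{dE}{E}\,f(E).
\tag{16}
$$

Differentiating Eq. (16), and inserting Eq. (4) into the definition of $K$, we find

$$
A(M^2)=\int\mu(da)\,f\!\left(\frac{M^2}{4a}\right),\qquad B(x)=\int\mu(da)\,f(xa).
\tag{17}
$$

With $m(\tau)=\int\mu(da)\,a^{i\tau}$ these relations become

$$
\tilde A(\tau)=4^{i\tau}m(\tau)\tilde f(\tau),\qquad\tilde B(-\tau)=m(\tau)\tilde f(-\tau).
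$$

By (A), $\tilde f$ is analytic near the real axis, and $\tilde f(0)>0$. Its real zeros are therefore isolated, and Eq. (14) follows. Since $f$ is real, $\tilde f(-\tau)$ is the complex conjugate of $\tilde f(\tau)$. The multiplier in Eq. (14) is thus a phase, and Plancherel's theorem gives unitarity.

By linearity it suffices to check Eq. (15) for one parent. Put $\omega=M^2/(4aE_m)$ and $v=xa/E_m$. In units of $3b/(aE_m)$ the right-hand side is

$$
\int_0^{\min(1,1/\omega)}dv\;v(1-v)\,\big(1-10\omega^2v^2+10\omega^3v^3\big).
$$

For $\omega\le1$ this equals $\frac16-\frac12\omega^2+\frac13\omega^3=\int_\omega^1v(1-v)\,dv$, which is Eq. (16) in the same units. For $\omega>1$ it vanishes, as does Eq. (16), because $1-10\xi^2+10\xi^3$ is orthogonal to $\xi$ and $\xi^2$ on $[0,1]$. ∎

Since $\Sigma$ vanishes at large mass, $A$ determines it. The relation is linear and may be integrated over any trigger acceptance. It replaces the generator extrapolation in the partner direction by an identity.

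Unitarity means that errors in $B$ are not amplified in $A$, unlike in an ordinary deconvolution. The relation is also stable against errors in the decay function. Suppose the sample contains several species, with spectra $f_j$ and measures $\mu_j$. Applying Minkowski's inequality to both formulas (17), with $f_j-\lambda_jf$ in place of $f$, gives

$$
\|A-U_fB\|\le2\sum_j\|f_j-\lambda_jf\|\int|\mu_j|(da)
\tag{18}
$$

for any constants $\lambda_j$. Only differences of shape matter, and branching fractions drop out. Bottom has a very different shape from charm and should be subtracted first, for example with like-sign pairs [7,10].

It remains to extract $K$ from data, where virtual photons dominate at small opening angles.

**Proposition.** *Let $H$ have the form (3) with one known decay function, and let $V$ be any sum of single virtual photon sources. Then $K$ is determined by $S$ at arbitrarily small opening angles together with the semileptonic single electron spectrum $N(p_2)$.*

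*Proof.* Put $z=(1+\cos\theta^*)/2$, and let $S_Q(z)$ be the average of $S$ over $\phi^*$ at fixed $Q$. The virtual photon part of $S_Q$ is a quadratic polynomial in $z$. It cancels exactly if we subtract from $S_Q$ the quadratic that interpolates it at $z=\frac14,\frac12,\frac34$.

Now let $Q$ approach a lightlike vector $\ell$. Then $p_1\to z\ell$ and $p_2\to(1-z)\ell$. Since $H$ is continuous, the subtracted data determine

$$
h(z;\ell)=H(z\ell,(1-z)\ell)
$$

up to a quadratic in $z$. Because $g(0)=0$, the function $h$ vanishes at $z=0$ and $z=1$. This fixes two of the three coefficients, so

$$
h(z;\ell)=h_0(z;\ell)+c(\ell)\,z(1-z),\qquad c(\ell)=4H(\ell/2,\ell/2),
$$

with $h_0$ known.

The substitution used in Theorem 1 gives $\int_0^\infty(dx/x)K(x)=G(0)N(p_2)$. Also, $K(x)=h(z;\ell)$ at $z=x/(1+x)$ and $\ell=(1+x)p_2$. Fix the trigger direction and regard $c$ as a function of energy. Then

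$$
R(E_2)\equiv G(0)N(p_2)-\int_0^\infty\frac{dx}{x}\,h_0\!\left(\frac{x}{1+x};(1+x)p_2\right)
=E_2\int_{E_2}^\infty\frac{dE}{E^2}\,c(E).
\tag{19}
$$

The function $R$ is known, and hence so is

$$
c(E)=-E^2\,\frac{d}{dE}\frac{R(E)}{E}.
$$

This determines $h$, and with it $K$. ∎

The single electron spectrum and the small-angle pairs thus fix the charm mass spectrum $\Sigma$ at all masses. Subtracting it from the measured spectrum requires full coverage for the partner. For a limited angular acceptance the explicit method is that of Sec. 3.1.

### 3.4 Fully differential distributions

The preceding results integrate over at least one variable. We now show that no ambiguity remains even when all six are kept. Let the acceptance be any nonempty open set $\Omega$ of lepton directions, with all energies measured.

**Theorem 4.** *Suppose that $H+V=H'+V'$ for all pairs with both directions in $\Omega$. Let $V$ and $V'$ be prompt. Let $H$ and $H'$ have the form (4) and satisfy (A)–(C), possibly with different species and different decay functions. Then $V=V'$ in the acceptance. Moreover, $H=H'$ for every accepted trigger and every partner momentum.*

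*Proof.* The difference $\Delta=H-H'$ has the form (4) with signed measures. In the acceptance it equals $V'-V$, so it is also prompt. We show in four steps that it vanishes.

*Step 1: soft partners.* Choose $\epsilon>0$ so that all the series in (C) represent their functions for $E<2\Gamma\epsilon$. We have $u\cdot p_1<2\Gamma E_1$, and $u$ lies in a compact set. Hence $\Delta(\cdot,p_2)$ is real analytic on the connected region $0<|\vec p_1|<\epsilon$.

*Step 2: redistributing the energy of a pair.* Fix an accepted $p_2$ and a number $E_+>\max(\epsilon,2\Gamma E_m)$. Take $p_1$ with $\epsilon/2\le E_1\le E_+$, at a small angle $\theta>0$ to $p_2$. On the sphere of pairs with $p_1'+p_2'=Q$ consider the belts

$$
Z=\{\epsilon/8<E_1'<E_1+E_2/2\},\qquad Z_0=\{\epsilon/8<E_1'<\epsilon/4\}.
$$

The energy $E_1'$ is linear in $\cos\theta^*$, and its range tends to $[0,E_1+E_2]$ as $\theta\to0$. For small $\theta$, therefore, $Z$ is connected and contains both the original pair and the nonempty open set $Z_0$. On $Z_0$ we have $E_2'>E_2+\epsilon/4$.

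Since $Q\cdot p_i'=M^2/2$, the angle $\chi_i$ between $\vec p_i{}'$ and $\vec Q$ obeys

$$
1-\cos\chi_i\le\frac{M^2}{2E_i'|\vec Q|}.
$$

Both energies are bounded below on $Z$. As $\theta\to0$, the mass tends to zero and the direction of $\vec Q$ tends to that of $\vec p_2$, uniformly in $E_1$. There is thus a $\theta_0>0$, depending on $p_2$, such that $Z$ lies in the acceptance for $\theta<\theta_0$. By analyticity on $Z$, if $\Delta$ vanishes on $Z_0$ then $\Delta(p_1,p_2)=0$.

*Step 3: descent in the trigger energy.* Let $T(\lambda)$ be the statement that $\Delta=0$ for all $E_1<\epsilon$ and all accepted triggers with $E_2>\lambda$. By (B), $T(\Lambda)$ holds.

Assume $T(\lambda)$ and take an accepted trigger with $E_2>\lambda-\epsilon/4$. Then $\Delta$ vanishes on $Z_0$. Step 2 gives $\Delta(p_1,p_2)=0$ on the open set $\epsilon/2<E_1<\epsilon$, $0<\theta<\theta_0$. Step 1 extends this to all $E_1<\epsilon$, which proves $T(\lambda-\epsilon/4)$. After finitely many steps we reach $T(0)$.

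*Step 4: all partners.* By $T(0)$ and Step 2, $\Delta(p_1,p_2)=0$ for $0<\theta<\theta_0$ and all $E_1\le E_+$. For $E_1>E_+$ it vanishes as well, because $u\cdot p_1\ge E_1/(2\Gamma)>E_m$.

Write $p_1=E_1(1,\vec n)$. Then

$$
\int_0^\infty\frac{dE_1}{E_1}\,E_1^{i\tau}\,\Delta(p_1,p_2)
=\sum_j\tilde g_j(\tau)\int\nu_j(du|p_2)\,(u^0-\vec u\cdot\vec n)^{-i\tau}.
\tag{20}
$$

The right-hand side is real analytic in $\vec n$ on the whole sphere, since $u$ is bounded and $u^0-\vec u\cdot\vec n\ge1/(2\Gamma)$. It vanishes on an open set of directions, and hence for all directions. Uniqueness of the Fourier transform in $\ln E_1$ gives $\Delta(\cdot,p_2)=0$. Thus $H=H'$, and consequently $V=V'$. ∎

The bounds on the energies cannot simply be dropped. Take $g(E)=Ee^{-E/T}$ and two parents with the same velocity. Then

$$
H=(u\cdot p_1)(u\cdot p_2)\,e^{-u\cdot Q/T}
$$

is quadratic on every sphere of fixed $Q$, so it is both semileptonic and prompt.

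Theorem 4 establishes identifiability only. Its proof uses very soft leptons and analytic continuation, and we claim no stability for it. The quantitative statements are Eqs. (9) and (18).

## 4. Conclusions

We have studied the dielectron observables of Ref. [4] without specifying how heavy quarks are produced or how they fragment. The similarity found there between the semileptonic and Drell–Yan azimuthal distributions disappears when pairs are weighted by $1/p_{1t}^2$. The semileptonic correlation is then constant, for charm and bottom together. The Drell–Yan peak remains, and its harmonics measure the transverse momentum of the pair.

The effect of a threshold has been bounded in terms of a single moment of the meson transverse momentum. For the free charm decay shape the bound is sharp. At a threshold of 0.2 GeV it limits each harmonic with $n\ge3$ to $2.1\times10^{-3}\langle u_t^2\rangle$ of the pedestal (7).

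For a known decay function we have expressed the semileptonic mass spectrum through collinear pairs and the single electron spectrum. Unintegrated gluon distributions, scales, quark masses and fragmentation functions do not enter this relation. We have also proved that the full six-dimensional decomposition is unique, even when the decay functions are unknown.

No data or simulations have been analyzed here. The statistical reach of the weighted correlation will depend on the soft electron efficiency and on the combinatorial background. It has to be assessed for each detector, together with the subtraction of the contributions excluded in Sec. 2.
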